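\documentclass{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,bm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Sbar}{\overline{\mathcal{S}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
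\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Theta classes and plane curves]{Theta classes and plane curves: topological recursion and mirror symmetry in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an all-genus mirror theorem for affine plane curves. For any $a,b\ge2$, the free energies of topological recursion on the curve $1+x^a+y^b=0$, and the periods of its correlators, are integrals of a product of three classes on a moduli space of spin curves: the Witten $a$-spin class, the Witten $b$-spin class, and the $\Theta^{r,s}$-class with $s/r=1-1/a-1/b$. With an explicit hypergeometric mirror map, the formula extends to the whole family of curves with the same Newton polygon. These families contain the smooth plane curves of every degree and the spectral curves of the $(A_{a-1},A_{b-1})$ Argyres--Douglas theories. The result is an analogue, for curves in $\C^2$, of the closed sector of the remodeling theorem. It gives a mathematical form to the duality of Giveon, Kutasov and Pelc for the threefold singularities $v_1v_2+x^a+y^b=0$.
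\end{abstract}

\maketitle

\section{Introduction}

From a spectral curve, that is, a Riemann surface $\Sigma$ equipped with two functions $x,y$ and a bi-differential $B$, topological recursion \cite{EO07} produces correlators $\omega_{g,n}$ for $2g-2+n>0$ and free energies $F_g$ for $g\ge2$. If the zeros of $dx$ are simple, all of them are sums over stable graphs of tautological integrals, with weights read off from the curve \cite{Eyn14,DOSS14}. A geometric interpretation asks for more, namely an A-model: a moduli problem whose virtual integrals, defined independently of the recursion, are the numbers that the recursion computes.

Two families of examples stand out. The first consists of the rational $(r,s)$ curves $x=\xi^r$, $y=\xi^{s-r}$. For $s=r+1$ one finds the Witten $r$-spin class \cite{DNOPS19,CCGG24}, and for $s=r-1$ the negative spin classes of \cite{Nor23,CGG25}. For all $1\le s\le r-1$, Bouchard, Chidambaram, Giacchetto and Shadrin \cite{BCGS25} showed that the generalized recursion of \cite{ABDKS25} computes the $\Theta^{r,s}$-classes, which are the Euler classes attached to $r$-th roots of $\omega_{\log}^{s-r}$. See \cite{BBD26,CH26,GJ26} for later work on these curves and classes. The second family consists of curves of any genus in $(\C^*)^2$, with the logarithms of the coordinates as $x$ and $y$. By the remodeling theorem \cite{BKMP09,EO15,FLZ20,FLYZ26}, their A-model is the Gromov--Witten theory of a toric Calabi--Yau threefold.

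Neither family contains the most classical spectral curves of positive genus, the curves in $\C^2$ with their coordinate functions. In this paper we find an A-model for such curves. It is assembled from the classes of the first family.

Fix $a,b\ge2$. For $m=(i,j)\in\N^2$ put $\gamma_m=\frac{i+1}{a}+\frac{j+1}{b}$, and set
\[
\Delta=\Bigl\{(i,j)\in\N^2 \Bigm| \tfrac ia+\tfrac jb\le1\Bigr\},
\qquad
\square=\{0,\dots,a-2\}\times\{0,\dots,b-2\}.
\]
For small $u\in\C^\Delta$, we consider the curve $C_u=\{P_u=0\}\subset\C^2$, where
\begin{equation}\label{eq:P}
P_u=1+x^a+y^b+\sum_{m=(i,j)\in\Delta}u_m\,x^iy^j .
\end{equation}
Our spectral curve is its smooth compactification $\Sigma_u$, with $\omega_{0,1}=-y\,dx$. Let $\cL_u\subset H^1(\Sigma_u,\C)$ be the parallel transport of $H^{0,1}(\Sigma_0)$. We normalize $B$ by asking that its cohomology class in each variable lie in $\cL_u$.

The differentials $\eta_m=x^iy^j\,dx/\partial_yP_u$ are holomorphic for $\gamma_m<1$ and have simple poles at infinity for $\gamma_m=1$. We define the \emph{periods of the correlators} by
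\begin{equation}\label{eq:periods}
\langle\omega_{g,n};\eta_{m_1},\dots,\eta_{m_n}\rangle
\coloneqq
\sum_{o_1,\dots,o_n}\ \Res_{\zeta_1=o_1}\cdots\Res_{\zeta_n=o_n}\
\omega_{g,n}(\zeta_1,\dots,\zeta_n)\prod_{k=1}^n\int_{o_k}^{\zeta_k}\eta_{m_k},
\end{equation}
where each $o_k$ runs over the zeros of $dx$. By the Riemann bilinear relations, they determine the cohomology class of $\omega_{g,n}$. For $n=0$, the left-hand side stands for $F_g=\frac1{2-2g}\langle\omega_{g,1};\omega_{0,1}\rangle$. These numbers are first defined when the zeros of $dx$ are simple. We will see that they extend holomorphically to all small $u$; compare \cite{BE13,BBCKS25}.

\subsection*{The Fermat curve}
Given $\bm m=(m_1,\dots,m_n)$ with $m_k=(i_k,j_k)\in\square$, let $\Sbar_{g,\bm m}$ be the moduli space of stable genus $g$ curves with markings $p_1,\dots,p_n$ and two spin structures,
\begin{equation}\label{eq:spin}
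L_1^{\otimes a}\cong\omega\Bigl(-\sum_k i_kp_k\Bigr),
\qquad
L_2^{\otimes b}\cong\omega\Bigl(-\sum_k j_kp_k\Bigr).
\end{equation}
It carries the two Witten classes $c_W(L_1)$ and $c_W(L_2)$. With $r=\lcm(a,b)$ and $s=r(1-\frac1a-\frac1b)$, it also carries a third root,
\begin{equation}\label{eq:L}
L\coloneqq(L_1\otimes L_2)^{-1}\Bigl(-\sum_kp_k\Bigr),
\qquad
L^{\otimes r}\cong\omega_{\log}^{\otimes(s-r)}\Bigl(-\sum_k r(1-\gamma_{m_k})\,p_k\Bigr).
\end{equation}
If all $\gamma_{m_k}\le1$, then $\sR^1\pi_*L$ is a vector bundle. Its top Chern class is the $\Theta^{r,s}$-class of \cite{BCGS25}, taken before normalization and pushforward to $\Mbar_{g,n}$. Our first result is Corollary~\ref{cor:fermat}.

\begin{introthm}[The Fermat curve]\label{thm:A}
Let $n\ge0$ and $2g-2+n>0$, and suppose that $\gamma_{m_k}\le1$ for all $k$. On the curve $1+x^a+y^b=0$ we have
\begin{equation}
\langle\omega_{g,n};\eta_{m_1},\dots,\eta_{m_n}\rangle
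=(-1)^{g-1}\int_{\Sbar_{g,\bm m}}c_W(L_1)\,c_W(L_2)\,c_{\mathrm{top}}(\sR^1\pi_*L).
\end{equation}
\end{introthm}

The integrand contains no $\psi$-classes and no equivariant parameters. Its degree is $3g-3+n$ for all insertions, as for a Calabi--Yau threefold. For $a=b=2$, the theorem reduces to the familiar relation between the Gaussian spectral curve and the Euler characteristic of $\mathcal M_{g,n}$ \cite{HZ86}.

\subsection*{Mirror symmetry}
To treat all the curves \eqref{eq:P} we also need insertions with $\gamma_m>1$, for which $\sR^\bullet\pi_*L$ is only a complex. We therefore use the full Chiodo class and set
\begin{equation}\label{eq:N}
N_g(\bm m)\coloneqq\int_{\Sbar_{g,\bm m}}c_W(L_1)\,c_W(L_2)\,c(-\sR^\bullet\pi_*L),
\qquad
\cF_g(t)\coloneqq\sum_{n}\frac1{n!}\sum_{\bm m\in(\Delta\cap\square)^n}N_g(\bm m)\prod_{k=1}^nt_{m_k},
\end{equation}
where $n\ge0$ satisfies $2g-2+n>0$.

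The mirror map is explicit. For $d\in\N^\Delta$, write $\sum_md_m\,m=(i+a\ell,\,j+b\ell')$ with $0\le i<a$ and $0\le j<b$, and put
\[
\bar d=(i,j),\qquad e(d)=\sum_md_m-\ell-\ell',\qquad
h_d=\Bigl(\frac{i+1}a\Bigr)_{\ell}\Bigl(\frac{j+1}b\Bigr)_{\ell'}\prod_{m\in\Delta}\frac{(-u_m)^{d_m}}{d_m!}.
\]
For $m\in\Delta\cap\square$, define
\begin{equation}\label{eq:mirror}
J(u)\coloneqq\sum_{e(d)=0}h_d,
\qquad
t_m(u)\coloneqq-\frac1{J(u)}\sum_{\bar d=m,\ e(d)\ge1}\bigl(\max\{1-\gamma_m,0\}\bigr)_{e(d)-1}\,h_d .
\end{equation}
Both sums converge for $\sum|u_m|<1$, and $t_m=u_m+O(u^2)$.

\begin{introthm}[Mirror symmetry]\label{thm:B}
For all $a,b\ge2$, all $g\ge2$ and all small $u$, the free energy of the curve $P_u=0$ is
\begin{equation}
F_g(u)=(-1)^{g-1}J(u)^{2-2g}\,\cF_g\bigl(t(u)\bigr).
\end{equation}
The series $\cF_g$ converge on a neighborhood of the origin that does not depend on $g$.
\end{introthm}

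Theorem~\ref{thm:mirror} gives the corresponding formula for the periods of the correlators, including genus $0$ and $1$. By analytic continuation, the numbers $N_g(\bm m)$ govern the whole family of curves with Newton polygon $\Delta$. For $a=b$, this family contains every smooth plane curve of degree $a$, in general affine coordinates. For $(a,b)=(3,2)$, it contains the elliptic spectral curves of the first Painlev\'e equation.

\subsection*{Earlier work and strategy}
The statement is motivated by physics. Giveon, Kutasov and Pelc \cite{GKP99}, building on \cite{GV95,OV96}, proposed that string theory near a Calabi--Yau hypersurface singularity is described by the Landau--Ginzburg model of the singularity coupled to a Liouville field. The Liouville field can be formally represented by a negative power in the superpotential; see also \cite{ABT08}. For the singularity $v_1v_2+x^a+y^b=0$, which engineers the $(A_{a-1},A_{b-1})$ Argyres--Douglas theory, the exponent is $-(1/a+1/b)^{-1}$. Our theorems can be read as the topological sector of this duality, with $\Theta^{r,s}$ as the virtual class of the Liouville field. The idea that negative spin gives the Euler characteristic of moduli space goes back to Witten \cite{Wit92}.

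The remodeling theorem is proved by matching two graph sums term by term. This is impossible here, since the recursion has $a(b-1)$ ramification points while the A-model has rank $(a-1)(b-1)$. We interpolate between the two with the function
\[
\Phi=wP_u(x,y)+\nu x-\lambda\log w\qquad\text{on }\C^2\times\C^*.
\]
At $\lambda=0$, Givental's graph sum for $\Phi$ is topological recursion, by a dimensional reduction like the one in \cite{FLZ20}. As $\nu\to0$, exactly $b-1$ critical points escape to infinity, and we show that their contribution tends to zero. What remains is a version of Dubrovin's almost dual \cite{Dub04} of the singularity $x^a+y^b$. We identify it with the A-model by the method of Chiodo and Zvonkine \cite{CZ09}. In between, the integrals are entire functions of $\lambda/\nu$ by a form of Milanov's analyticity theorem \cite{Mil14}, so they are constant by Liouville's theorem. The main step is to construct one splitting of the Brieskorn lattice of $\Phi$ that is regular for all $\lambda/\nu$ and has the right value at both ends.

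Our results concern the closed sector. We do not interpret the expansions of the correlators at the punctures.

\subsection*{Notation}
We write $\N=\{0,1,2,\dots\}$, $(c)_\ell=c(c+1)\cdots(c+\ell-1)$, and $\{c\}\in[0,1)$ for the fractional part. Subscripts $x,y,w$ on a function denote partial derivatives. The universal curve is $\pi$, the map forgetting spin structures is $\epsilon$, and $\varpi_l\colon\Mbar_{g,n+l}\to\Mbar_{g,n}$ forgets $l$ markings.

\section{Landau--Ginzburg data and tautological classes}\label{sec:LG}

In this section we set up a formalism that covers both spin curves and topological recursion. Its statements are variants of known results. We give them in a form that requires neither homogeneity nor a primitive form.

\subsection{The graph sum}

A \emph{potential} is a holomorphic function germ $\Phi$ at finitely many points of an $N$-dimensional complex manifold, each of them an isolated critical point. Only $d\Phi$ will matter. Writing $\mathcal A^k$ for the germs of holomorphic $k$-forms, the \emph{Brieskorn lattice} is
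\[
\cH=\mathcal A^N[[z]]\big/(z\,d-d\Phi\wedge)\,\mathcal A^{N-1}[[z]] .
\]
It is free over $\C[[z]]$, and $\cH/z\cH$ is free of rank one over the Jacobian algebra. We call $\Phi$ \emph{Morse} if all its critical points $o$ are non-degenerate. In that case the formal Gaussian integrals
\[
E_o(\alpha)=(2\pi z)^{-N/2}\int e^{-(\Phi-\Phi(o))/z}\,\alpha\ \in\C[[z]],
\]
each defined up to a sign, give an isomorphism $\cH\cong\bigoplus_o\C[[z]]$. We then set
\[
K(\alpha,\alpha')=\sum_oE_o(\alpha)(z)\,E_o(\alpha')(-z).
\]

In a \emph{family} of potentials, we require the relative critical locus to be finite over the base. The lattices then form a holomorphic vector bundle, and $K$ extends holomorphically to the non-Morse fibers as Saito's higher residue pairing \cite{Sai83,LLS13}. Here and below, holomorphic means holomorphic modulo every power of $z$.

\begin{definition}
A \emph{vacuum} is an element $\upsilon\in\cH$ that is represented modulo $z$ by a nowhere vanishing form. A \emph{splitting} is a subspace $V\subset\cH$ such that $\cH=V[[z]]$ and $K(V,V)\subset\C$. We write $\sC_V\in V\otimes V$ for the inverse of $K|_V$. A \emph{Landau--Ginzburg datum} is a triple $(\Phi,\upsilon,V)$.
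\end{definition}

Any basis of $\cH$, with Gram matrix $K(z)$, becomes the basis of a splitting after multiplication by $(K(z)K(0)^{-1})^{-1/2}$. This operation is holomorphic in families and does not change a basis that already spans a splitting. Hence splittings extend locally from a subfamily to a family.

Consider a Morse datum, and write $E_o(\upsilon)=\exp(-\sum_{k\ge0}s_{o,k}z^k)$. We define $\Lambda_{g,n}\colon\cH^{\otimes n}\to H^*(\Mbar_{g,n},\C)$ by
\begin{multline}\label{eq:graph}
\Lambda_{g,n}(\alpha_1,\dots,\alpha_n)
\coloneqq\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_{o}\xi_{\Gamma*}\Biggl[
\prod_v e^{\sum_{k\ge0}s_{o(v),k}\kappa_k}
\prod_{k=1}^nE_{o(k)}(\alpha_k)(\psi_k)\\
\times\prod_{(h,h')}\frac{\delta_{o(h),o(h')}-(E_{o(h)}\otimes E_{o(h')})(\sC_V)(\psi_h,\psi_{h'})}{\psi_h+\psi_{h'}}\Biggr].
\end{multline}
Here $\Gamma$ runs over stable graphs, $\xi_\Gamma$ is the gluing map, and $(h,h')$ runs over the edges. The map $o$ assigns a critical point to each vertex, and hence to each half-edge. At a vertex $v$ we have $\kappa_0=2g_v-2+n_v$, so the sum does not depend on the signs of the $E_o$. This is Givental's formula \cite{Giv01}, with inverse $R$-matrix $(E_o)_o|_V$.

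\begin{lemma}\label{lem:rules}
The classes \eqref{eq:graph} have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Multiplying $\alpha_k$ by $z$ multiplies $\Lambda_{g,n}$ by $\psi_k$.
\item Multiplying $\upsilon$ by $c\in\C^*$ multiplies $\Lambda_{g,n}$ by $c^{2-2g-n}$. The Taylor expansion in $\delta\in\cH$ of the class with vacuum $\upsilon-\delta$ is
\[
\sum_{l\ge0}\frac1{l!}\,\varpi_{l*}\Lambda_{g,n+l}(\alpha_1,\dots,\alpha_n,z\delta,\dots,z\delta).
\]
\item The class for another splitting $V'$ is the sum over stable graphs with the classes for $V$ at the vertices and the bivector $(\sC_V-\sC_{V'})/(z_1+z_2)$ on the edges.
\item A disjoint union of data gives the direct sum of the classes. A sum of potentials in separate variables, with the product vacuum and splitting, gives the product of the classes.
\end{enumerate}
\end{lemma}

\begin{proof}
These are standard properties of the Givental action, see \cite[Section~2]{PPZ15}. Part (i) and the first halves of (ii) and (iv) are visible in \eqref{eq:graph}. The second half of (ii) is the commutation rule between translations and $R$-matrices. Part (iii) follows by writing the edge factor for $V'$ as the one for $V$ plus the difference. The second half of (iv) holds because $R\otimes1$ acts on a tensor product of cohomological field theories through the first factor, by the projection formula.
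\end{proof}

\subsection{The Witten class}

On the moduli space of roots $L^{\otimes q}\cong\omega(-\sum i_kp_k)$, let $c_W=c_W(i_1,\dots,i_n)$ be the Witten class \cite{JKV01,PV01,Pol04}. It has degree $-\chi(L)$. We choose its sign so that $c_W=c_{\mathrm{top}}(\sR^1\pi_*L)$ when $\sR^0\pi_*L=0$. The usual cohomological field theory is then $(-1)^{\chi(L)}q^{1-g}\epsilon_*c_W$.

Teleman's theorem \cite{Tel12} gives the following description; see \cite[Section~4]{PPZ19} and \cite{DNOPS19,CCGG24}.

\begin{proposition}\label{prop:witten}
Let $q\ge2$ and $\Phi=\xi^q+\tau\xi$. The forms $\xi^id\xi$ with $0\le i\le q-2$ span a splitting, and $K(\xi^id\xi,\xi^{i'}d\xi)=\frac1q\delta_{i+i',q-2}$. For $\tau\ne0$ and $\upsilon=d\xi$,
\[
\Lambda_{g,n}(\xi^{i_1}d\xi,\dots,\xi^{i_n}d\xi)
=\sum_{l\ge0}\frac{\tau^l}{l!}\,\varpi_{l*}\epsilon_*c_W(i_1,\dots,i_n,1,\dots,1),
\]
and the sum is finite.
\end{proposition}

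The normalization is fixed by the case $(g,n)=(0,3)$. There both sides equal $1/q$ if $\sum i_k=q-2$, and $-\tau/q^2$ if $\sum i_k=2q-3$.

\subsection{Degenerate critical points}

For the intersection numbers attached to a primitive form, the next statement is due to Milanov \cite{Mil14}. We include a proof because we need arbitrary vacua and splittings.

\begin{proposition}\label{prop:extension}
The definition of $\Lambda_{g,n}$ extends uniquely to all Landau--Ginzburg data in such a way that it is holomorphic in families. Lemma~\ref{lem:rules} holds for all data, and Proposition~\ref{prop:witten} holds at $\tau=0$.
\end{proposition}

\begin{proof}
Suppose first that the family of potentials is versal. The fibers with a critical point of type other than $A_1$ or $A_2$ then form an analytic subset of codimension at least two \cite{AGV85}. By Hartogs' theorem, we may ignore them. Near a point of type $A_2$ there are coordinates, holomorphic in the parameters, in which
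\[
\Phi=\xi_1^3+\tau\xi_1+\tfrac12(\xi_2^2+\dots+\xi_N^2)+\text{constant}.
\]
Write $d\xi=d\xi_1\cdots d\xi_N$. The bivector in Lemma~\ref{lem:rules}(iii) is holomorphic when both splittings are. By (iii) and (iv), we may thus assume that there are no other critical points and that $V$ is spanned by $d\xi$ and $\xi_1d\xi$.

Write $\upsilon=(f_0(z)+f_1(z)\xi_1)\,d\xi$, and treat the coefficients of $f_0$ and $f_1$ as independent variables. For $\tau\neq0$, multiply \eqref{eq:graph} by a large power of $D=f_0(0)^2+\tau f_1(0)^2/3$. The result is a polynomial of bounded degree in finitely many of these variables. By Lemma~\ref{lem:rules}(ii) and Proposition~\ref{prop:witten}, its Taylor coefficients at $(f_0,f_1)=(1,0)$ are polynomials in $\tau$. Since $\upsilon$ is a vacuum, $D\ne0$ at $\tau=0$. Hence $\Lambda_{g,n}$ is holomorphic there.

Any family of data locally embeds in one with versal potentials: add to $\Phi$ a general linear combination of a basis of the Jacobian algebra, and extend $\upsilon$ and $V$. We define $\Lambda_{g,n}$ by restriction. Two families $\Phi_\tau$ and $\Phi'_{\tau'}$ through the same datum both lie in the family $\Phi_\tau+\Phi'_{\tau'}-\Phi_0$, to which their vacua and splittings extend. So the value depends only on the datum. The last assertions follow by continuity.
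\end{proof}

\subsection{Flat families}

Let $(\Phi_u,\upsilon_u,V_u)$ be a family over a neighborhood of $u=0$. The Gauss--Manin connection on $\cH[z^{-1}]$ is $\nabla=d_u-z^{-1}d_u\Phi$. Parallel transport to $u=0$ is the formal power series in $u$ given by
\[
\sS\alpha=e^{-(\Phi_u-\Phi_0)/z}\,\alpha .
\]
Put $\cH_-=z^{-1}V[z^{-1}]$, and let $[\,\cdot\,]_+$ be the projection onto $\cH$ along $\cH_-$. We call the family \emph{flat} if $\nabla$ preserves $\cH_-$. The following is Givental's theorem that the descendant potential does not depend on the base point.

\begin{proposition}[\cite{Giv01}]\label{prop:flat}
Suppose that the family is flat and generically Morse, and put $T=z\upsilon_0-[z\,\sS\upsilon_u]_+$. For holomorphic sections $\alpha_k$ of $\cH$, we have an equality of power series in $u$,
\[
\int_{\Mbar_{g,n}}\Lambda^u_{g,n}(\alpha_1,\dots,\alpha_n)
=\sum_{l\ge0}\frac1{l!}\int_{\Mbar_{g,n+l}}\Lambda^0_{g,n+l}\bigl([\sS\alpha_1]_+,\dots,[\sS\alpha_n]_+,T,\dots,T\bigr).
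\]
\end{proposition}

\begin{proof}
We recall the argument of \cite{Giv01}, to make clear that it applies in this generality. Each Taylor coefficient of either side depends holomorphically on the base point, so we may assume that the base point is Morse.

Let $\mathcal G_g(\bm q)=\sum_n\frac1{n!}\int\Lambda_{g,n}(\bm q+z\upsilon,\dots,\bm q+z\upsilon)$, and let $E$ be the matrix of $(E_o)_o|_V$. Up to a constant factor, $Z=\exp\sum_g\hbar^{g-1}\mathcal G_g$ is the quantization of $E^{-1}$ applied to a product of Witten--Kontsevich tau functions.

Flatness gives $\nabla V\subset V+z^{-1}V$. So $V$ has a basis with constant pairing in which $\nabla=d-A/z$, with $A$ independent of $z$. In this basis $z\,dE=dU\,E-EA$, where $U$ is the diagonal matrix of critical values. The quantization of $dU/z$ annihilates the product of tau functions, by the string equation. Hence, up to a scalar multiple of $Z$, the derivative $dZ$ is obtained by applying to $Z$ the quantization of $A/z$.

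That operator is the linear vector field generating parallel transport in $\cH[z^{-1}]/\cH_-\cong\cH$, plus $\hbar^{-1}$ times a quadratic form. The scalar and the quadratic form do not affect the $n$-th derivatives of $\mathcal G_g$ when $2g-2+n>0$. These derivatives are therefore invariant under parallel transport, which is the claim.
\end{proof}

\subsection{Spectral curves}

Let $x,y$ be meromorphic functions on a compact Riemann surface $\Sigma$. Assume that the zeros of $dx$ are simple, and that $dy$ is holomorphic and non-zero at these points. Let $B$ be normalized on a Lagrangian complement $\cL$ of $H^{1,0}(\Sigma)$.

We view $x$ as a Morse potential. Suppose that, near a zero of $dx$, a differential has the form $\theta=\eta+df$, where $\eta$ is holomorphic and $f$ has at most a simple pole. We then write $z\theta$ for the class of $z\eta+f\,dx$ in $\cH$. Let $V_\cL$ be the space of all $z\theta$, where $\theta$ is a differential on $\Sigma$ without residues, with at most double poles at the zeros of $dx$, with no other poles, and with $[\theta]\in\cL$.

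\begin{proposition}[\cite{Eyn14,DOSS14}]\label{prop:TR}
The triple $(x,dy,V_\cL)$ is a Landau--Ginzburg datum. For $n\ge0$ and differentials $\eta_1,\dots,\eta_n$ holomorphic near the zeros of $dx$,
\[
\langle\omega_{g,n};\eta_1,\dots,\eta_n\rangle=\int_{\Mbar_{g,n}}\Lambda_{g,n}(\eta_1,\dots,\eta_n).
\]
\end{proposition}

\begin{proof}
Use local coordinates with $x=x(o)+\xi^2/2$. By \cite{Eyn14}, the polar part of $\omega_{g,n}$, and $F_g$ for $n=0$, are integrals of graph sums. The vertex factor is the one in \eqref{eq:graph}. The leg factor is $\sum_k(2k+1)!!\,\psi^k\xi^{-2k-2}d\xi$, which pairs with $\eta$ to give $E_o(\eta)(\psi)$. The edge factor is $\check B_{oo'}=(E_o\otimes E_{o'})\bigl(B-\delta_{oo'}\frac{d\xi_1d\xi_2}{(\xi_1-\xi_2)^2}\bigr)$.

Let $B_o=(B/d\xi_2)|_{\xi_2=0}$ be the value of $B$ at $o$ in the second variable. The classes $zB_o$ form a basis of $V_\cL$. We have
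\[
d_1\frac{B}{dx_1}+d_2\frac{B}{dx_2}+\sum_oB_o\otimes B_o=0,
\]
because in the first variable the left-hand side is holomorphic and has its class in $\cL$. Subtract the same identity for $\frac{d\xi_1d\xi_2}{(\xi_1-\xi_2)^2}$ when $o=o'$, and apply $E_o\otimes E_{o'}$. This gives
\[
(z_1+z_2)\,\check B_{oo'}=\delta_{oo'}-\sum_{o''}E_o(zB_{o''})(z_1)\,E_{o'}(zB_{o''})(z_2).
\]
Setting $z_2=-z_1$ shows that the $zB_o$ are orthonormal for $K$. Hence $V_\cL$ is a splitting, and $\check B_{oo'}$ is the edge factor of \eqref{eq:graph}.
\end{proof}

\section{Witten classes and Theta classes}\label{sec:A}

We now express the numbers $N_g(\bm m)$ through a single Landau--Ginzburg datum in three variables.

\subsection{The moduli space}

We define $\Sbar_{g,\bm m}$ using twisted curves with stabilizer $\mu_r$ at the nodes \cite{Chi08a}. It is a smooth proper Deligne--Mumford stack. It has degree $(ab)^{2g-1}$ over $\Mbar_{g,n}$ if the degrees in \eqref{eq:spin} are divisible by $a$ and $b$ respectively, and it is empty otherwise. It maps birationally to the fiber product of the $a$-spin and $b$-spin moduli spaces, so
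\begin{equation}\label{eq:product}
\epsilon_*\bigl(c_W(L_1)\,c_W(L_2)\bigr)=\epsilon_*c_W(i_1,\dots,i_n)\cdot\epsilon_*c_W(j_1,\dots,j_n).
\end{equation}

Since $\deg L_1+\deg L_2+\deg L=-n$, we have
\[
-\chi(L_1)-\chi(L_2)-\chi(L)=3g-3+n.
\]
Thus only the Chern class of degree $-\chi(L)$ contributes to \eqref{eq:N}. If all $\gamma_{m_k}\le1$, then by \eqref{eq:L} the bundle $L$ has negative degree on every component of every fiber. In that case $\sR^0\pi_*L=0$, and
\begin{equation}\label{eq:concave}
N_g(\bm m)=\int_{\Sbar_{g,\bm m}}c_W(L_1)\,c_W(L_2)\,c_{\mathrm{top}}(\sR^1\pi_*L).
\end{equation}

\subsection{The Landau--Ginzburg description}

On $\C^2\times\C^*$, with coordinates $x,y,w$, put
\[
\Omega=dx\,dy\,\frac{dw}w,\qquad \phi_m=x^iy^jw\,\Omega\quad\text{for }m=(i,j)\in\N^2 .
\]
The function $\Phi_0=wP_0-\log w$ has the single critical point $(0,0,1)$. Let $V_0$ be the subspace of its Brieskorn lattice spanned by the $\phi_m$ with $\gamma_m\le1$ and the $w\phi_m$ with $\gamma_m>1$, where $m\in\square$. Note that $\gamma_m\le1$ already implies $m\in\square$, and that $\gamma_m<2$ on $\square$.

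\begin{proposition}\label{prop:A}
The triple $(\Phi_0,\Omega,V_0)$ is a Landau--Ginzburg datum. For $\bm m\in\square^n$,
\[
\Lambda_{g,n}(\phi_{m_1},\dots,\phi_{m_n})=\epsilon_*\bigl(c_W(L_1)\,c_W(L_2)\,c(-\sR^\bullet\pi_*L)\bigr).
\]
\end{proposition}

\begin{proof}
In the coordinates $\xi_1=w^{1/a}x$, $\xi_2=w^{1/b}y$ and $w$, the variables separate:
\[
\Phi_0=\xi_1^a+\xi_2^b+(w-\log w).
\]
Identify the lattice of $w-\log w$ with $\C[[z]]$ by the Gaussian integral. By Stirling's formula, the form $w^\alpha\,dw/w$ corresponds to
\[
G_\alpha(z)=\exp\sum_{k\ge1}\frac{(-1)^{k+1}B_{k+1}(\alpha)}{k(k+1)}z^k,
\]
where $B_k$ is the Bernoulli polynomial. These series satisfy $G_{\alpha+1}=(1+\alpha z)G_\alpha$ and $G_\alpha(z)G_{1-\alpha}(-z)=1$. With $e_m=\xi_1^i\xi_2^j\,d\xi_1d\xi_2$, we obtain
\begin{equation}\label{eq:separate}
x^iy^jw^k\,\Omega=G_{k-\gamma_m}(z)\,e_m .
\end{equation}

The $e_m$ with $m\in\square$ span the product splitting. Its inverse pairing is $ab\sum_me_m\otimes e_{m^*}$, where $m^*=(a-2-i,b-2-j)$. By \eqref{eq:separate} and $G_0=G_1$, the space $V_0$ is spanned by the $G_{\{-\gamma_m\}}e_m$. Since $\gamma_{m^*}=2-\gamma_m$, these vectors have the same Gram matrix as the $e_m$. Hence $V_0$ is a splitting.

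Now apply Lemma~\ref{lem:rules}(iii) and (iv), Proposition~\ref{prop:witten} at $\tau=0$, and \eqref{eq:product}. They express $\Lambda_{g,n}(\phi_{m_1},\dots,\phi_{m_n})$ as a sum over stable graphs. The half-edges carry labels $m_h\in\square$, with $m_{h'}=m_h^*$ on each edge, and the factors are:
\begin{itemize}
\item at each vertex, $\displaystyle\epsilon_*\bigl(c_W(L_1)c_W(L_2)\bigr)\exp\sum_{k\ge1}\frac{(-1)^kB_{k+1}(-\frac1a-\frac1b)}{k(k+1)}\kappa_k$;
\item on the $k$-th leg, $G_{1-\gamma_{m_k}}(\psi_k)$;
\item on each edge, $\displaystyle ab\,\frac{1-G_{\{-\gamma_{m_h}\}}(\psi_h)\,G_{\{-\gamma_{m_{h'}}\}}(\psi_{h'})}{\psi_h+\psi_{h'}}$.
\end{itemize}

On the other side, apply Chiodo's formula \cite{Chi08b}, in the exponentiated form of \cite[Section~2]{JPPZ17}, to the root \eqref{eq:L}. It writes $c(-\sR^\bullet\pi_*L)$ as a sum over boundary strata. The $\kappa$-classes and the leg factors are those in the list. An edge contributes $(1-G_\alpha(\psi_h)G_{\alpha'}(\psi_{h'}))/(\psi_h+\psi_{h'})$, where $r\alpha,r\alpha'\in\{0,\dots,r-1\}$ are the twists of $L$ on the two branches of the node.

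Decompose each stratum of $\Sbar_{g,\bm m}$ according to the twists $m_h$ of $(L_1,L_2)$. Then $\alpha=\{-\gamma_{m_h}\}$. By the vanishing and factorization properties of the Witten class \cite{JKV01,Pol04}, the product $c_W(L_1)c_W(L_2)$ vanishes on a piece unless all $m_h$ lie in $\square$. On the remaining pieces it contributes $\epsilon_*(c_W(L_1)c_W(L_2))$ at each vertex and $ab$ on each edge. The two graph sums therefore agree.
\end{proof}

\subsection{Reduction of monomials}

The following formula will be used in Section~\ref{sec:mirror}. For $m=(i+a\ell,j+b\ell')$ with $0\le i<a$ and $0\le j<b$, put $\bar m=(i,j)$. Let $\varrho_m=(\frac{i+1}a)_\ell(\frac{j+1}b)_{\ell'}$ if $\bar m\in\square$, and $\varrho_m=0$ otherwise.

\begin{lemma}\label{lem:reduce}
Let $k\ge0$ and $e=k-\ell-\ell'$, so that $e-\gamma_{\bar m}=k-\gamma_m$. For the potential $\Phi_0$, we have
\begin{equation}\label{eq:reduce}
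(w/z)^{k-1}\phi_m=\varrho_m\,(w/z)^{e-1}\phi_{\bar m}.
\end{equation}
If $e\ge1$, this equals $\varrho_m\prod_{c=1}^{e-1}(z^{-1}+c-\gamma_{\bar m})\,\phi_{\bar m}$, and
\begin{equation}\label{eq:plus}
\bigl[(w/z)^{k-1}\phi_m\bigr]_+=\varrho_m\bigl(\max\{1-\gamma_{\bar m},0\}\bigr)_{e-1}\,\phi_{\bar m}.
\end{equation}
If $\gamma_m\le k$, then $(w/z)^{k-1}\phi_m\in V_0[z^{-1}]$.
\end{lemma}

\begin{proof}
The first two formulas follow from \eqref{eq:separate}, from the recursion for $G_\alpha$, and from the relation $\xi_1^{i+a}d\xi_1=z\frac{i+1}a\,\xi_1^i\,d\xi_1$ for $i\ge-1$, together with its analogue for $\xi_2$.

Let $\bar m\in\square$. If $\gamma_{\bar m}\le1$, then $\phi_{\bar m}\in V_0$, and the projection takes the constant term in $z^{-1}$. If $\gamma_{\bar m}>1$, then $(z^{-1}+1-\gamma_{\bar m})\phi_{\bar m}=z^{-1}w\phi_{\bar m}\in\cH_-$, so the projection vanishes for $e\ge2$. This proves \eqref{eq:plus}. It also proves the last claim, because $\gamma_m\le k$ means $e\ge\gamma_{\bar m}$.
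\end{proof}

\section{From topological recursion to Theta classes}\label{sec:interpolation}

In this section we connect the datum of Proposition~\ref{prop:TR} to the datum of Proposition~\ref{prop:A}, and prove Theorem~\ref{thm:A}. We write $P=P_u$, and $u$ is always small.

\subsection{Differentials on the curves}

The curve $C_u$ is smooth, and $\Sigma_u\setminus C_u$ consists of $\gcd(a,b)$ points. At these points $x$, $y$ and $P_y$ have poles of orders $r/a$, $r/b$ and $r-r/b$. Hence $\eta_m$, which is holomorphic on $C_u$, has order $r(1-\gamma_m)-1$ at infinity. The $\eta_m$ with $\gamma_m<1$ form the standard basis of $H^{1,0}(\Sigma_u)$. The zeros of $dx$ are the $a(b-1)$ zeros of $P_y$. They are simple for generic $u$, as the curve $1+x^a+y^b+u_{(0,1)}y=0$ shows.

For $m=(i,j)\in\square$ with $\gamma_m>1$, consider the differential
\[
\theta_m=\partial_y\Bigl(\frac{x^iy^j}{P_y}\Bigr)\frac{dx}{P_y}.
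\]
Its order at infinity is at least $r(2-\gamma_m)-1\ge0$. Since $C_u$ is smooth, we can write $x^iy^j=AP_x+A'P_y+A''P$ with polynomials $A,A',A''$. A direct computation gives
\begin{equation}\label{eq:theta}
\theta_m=(A_x+A'_y+A'')\frac{dx}{P_y}-d\Bigl(\frac A{P_y}\Bigr).
\end{equation}
Thus $\theta_m$ has no residues, and it has at most double poles at simple zeros of $dx$. We define holomorphic functions $c_{mm'}(u)$ by
\begin{equation}\label{eq:c}
[\theta_m]-\sum_{\gamma_{m'}<1}c_{mm'}(u)\,[\eta_{m'}]\in\cL_u .
\end{equation}

At $u=0$, the group $\mu_a\times\mu_b$ acts on both $\eta_m$ and $\theta_m$ through the character $(i+1,j+1)$. These characters are distinct for distinct $m\in\square$. Those with $\gamma_m<1$ occur in $H^{1,0}$, and their conjugates, those with $\gamma_m>1$, occur in $H^{0,1}$. Hence $[\theta_m]\in\cL_0$ and $c_{mm'}(0)=0$.

\subsection{The interpolating family}

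For $(\lambda,\nu)\in\C\times\C^*$, consider
\begin{equation}\label{eq:Phi}
\Phi=wP+\nu x-\lambda\log w,
\end{equation}
with vacuum $\Omega$. In its Brieskorn lattice, for any function $f(x,y,w)$, we have
\begin{equation}\label{eq:relations}
(wP_x+\nu)f\,\Omega=zf_x\,\Omega,\qquad
wP_yf\,\Omega=zf_y\,\Omega,\qquad
(wP-\lambda)f\,\Omega=zwf_w\,\Omega .
\end{equation}
At $u=0$, the Jacobian algebra on $\C^2\times\C^*$ is
\begin{equation}\label{eq:jac}
\C[x,y]\big/\bigl(y^{b-1},\ \nu(1+x^a)+\lambda ax^{a-1}\bigr),\qquad w=\lambda+\nu x/a .
\end{equation}
It has dimension $a(b-1)$. Following these critical points as $u$ varies gives a family of potentials over a neighborhood of $\{u=0\}\times\C\times\C^*$. We regard functions on this neighborhood as power series in $u$ whose coefficients are holomorphic on $\C\times\C^*$.

For $0\le j\le b-2$, put $i_j=\lfloor a(1-\frac{j+1}b)\rfloor$ and $m(j)=(i_j,j)$. Then $\gamma_{(i,j)}\le1$ exactly when $i<i_j$, and
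\begin{equation}\label{eq:mj}
1<\gamma_{m(j)}\le1+\tfrac1a .
\end{equation}

\begin{definition}\label{def:V}
Let $V\subset\cH$ be the span of the following forms:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\phi_m$, for $\gamma_m\le1$;
\item $\chi_m\coloneqq w\phi_m-z\sum_{\gamma_{m'}<1}c_{mm'}(u)\,\phi_{m'}$, for $m\in\square$ with $\gamma_m>1$;
\item $\phi_{m(j)}$, for $0\le j\le b-2$.
\end{enumerate}
\end{definition}

These forms are a basis of $\cH$. Indeed, set $u=0$ and $z=0$, and fix $j$. By \eqref{eq:jac}, the corresponding forms are $y^jw\,\Omega$ times polynomials in $x$ of degrees exactly $0,1,\dots,a-1$.

We give $w,\lambda,\nu,z$ degree one and $x,y,u$ degree zero. The forms of types (I) and (III) then have degree $1$, and those of type (II) have degree $2$. For a form $\alpha$ of degree $k$, rescaling $w$ shows that
\begin{equation}\label{eq:homog}
E_o(\alpha)\text{ is homogeneous of degree }k-\tfrac32\text{ in }(\lambda,\nu,z).
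\end{equation}
We will prove that $V$ is a splitting after studying the two ends of the family.

\subsubsection{The end $\lambda=0$}

\begin{proposition}\label{prop:lambda0}
Let $(\lambda,\nu)=(0,1)$. Then $V$ is a splitting. If the zeros of $dx$ on $C_u$ are simple, then
\[
\int_{\Mbar_{g,n}}\Lambda_{g,n}(\phi_{m_1},\dots,\phi_{m_n})=(-1)^{g-1}\langle\omega_{g,n};\eta_{m_1},\dots,\eta_{m_n}\rangle .
\]
In particular, the right-hand side extends holomorphically to a neighborhood of $u=0$ that does not depend on $g$ and $n$.
\end{proposition}

\begin{proof}
By continuity and Proposition~\ref{prop:extension}, we may assume that the zeros of $dx$ are simple. The critical points of $\Phi$ are given by $P=P_y=0$ and $w=-1/P_x$, so they correspond to these zeros. Near one of them, use $(P,y)$ as coordinates on $\C^2$ and write $x=x_0(y)+P\,h(P,y)$. With $\tilde w=w+h$, and for any germ $f(x,y)$, we have
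\[
\Phi=x_0(y)+P\tilde w,\qquad f\,w\,\Omega=\frac f{P_x}\,dP\,dy\,d\tilde w .
\]
The coefficient $f/P_x$ does not depend on $\tilde w$. Hence the Gaussian integral over $(P,\tilde w)$ sets $P=0$ and multiplies by $\pm\sqrt{-1}$. As $dy/P_x=-dx/P_y$ on $C_u$, the map
\[
\iota\colon f\,dx/P_y\longmapsto f\,w\,\Omega
\]
is an isomorphism from the Brieskorn lattice of $x$ on $\Sigma_u$ to that of $\Phi$, and $E_o\circ\iota=\pm\sqrt{-1}\,E_o$.

The second relation in \eqref{eq:relations}, with $f=y$, gives $z\Omega=\iota(y\,dx)=z\,\iota(dy)$. So $\iota$ matches the vacua.

It remains to match $V$ with $V_{\cL_u}$. For the forms of types (I) and (III), we have $\phi_m=\iota\bigl(z\,d(x^iy^j/P_y)\bigr)$. The function $x^iy^j/P_y$ is regular at infinity because $\gamma_m\le1+\frac1a$. Hence $\phi_m\in\iota(V_{\cL_u})$. For type (II), the relations \eqref{eq:relations} and formula \eqref{eq:theta} give
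\[
w\phi_m=\bigl(z(A_x+A'_y+A'')-A\bigr)\,w\,\Omega=\iota(z\theta_m).
\]
So $\chi_m\in\iota(V_{\cL_u})$ by \eqref{eq:c}. Both spaces have dimension $a(b-1)$, so $V=\iota(V_{\cL_u})$.

Finally, multiplying every $E_o$ by $\sqrt{-1}$ leaves the edge factors of \eqref{eq:graph} unchanged and multiplies the sum by $(\sqrt{-1})^{2-2g}$. We conclude by Proposition~\ref{prop:TR}.
\end{proof}

\subsubsection{The end $\nu=0$}

Set $\lambda=1$ and $\nu=\sigma^b$, with $\sigma$ small. We show that the critical points form two clusters, each of which is a holomorphic family across $\sigma=0$ in suitable coordinates.

The first is the potential
\[
\Phi'=wP+\sigma^bx-\log w\qquad\text{near }(0,0,1).
\]
At $\sigma=u=0$, its Jacobian algebra is $\C[x,y]/(x^{a-1},y^{b-1})$. For the second, put $x=\sigma^{-b}X$, $y=\sigma^{-a}Y$ and $w=\sigma^{ab}W$. Up to a constant, $\Phi$ becomes
\[
\Phi''=W\,\sigma^{ab}P(\sigma^{-b}X,\sigma^{-a}Y)+X-\log W .
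\]
This is polynomial in $\sigma$, by the definition of $\Delta$. At $\sigma=u=0$ it equals $W(X^a+Y^b)+X-\log W$. That function has the single critical point $(-a,0,(-a)^{-a})$, with Jacobian algebra $\C[Y]/(Y^{b-1})$.

The two dimensions add up to $a(b-1)$, so for $\sigma\ne0$ we have $\cH=\cH'\oplus\cH''$. The right-hand side extends $\cH$ to $\sigma=0$. With $\Omega''=dX\,dY\,dW/W$, a monomial form has the components
\begin{equation}\label{eq:components}
x^iy^jw^k\,\Omega=\bigl(x^iy^jw^k\,\Omega,\ \sigma^{ab(k-\gamma_m)}X^iY^jW^k\,\Omega''\bigr).
\end{equation}

\begin{proposition}\label{prop:splitting}
The space $V$ is a splitting for all $(\lambda,\nu)\in\C\times\C^*$.
\end{proposition}

\begin{proof}
Let $\alpha,\alpha'$ be two of the forms in Definition~\ref{def:V}, of degrees $k,k'$. Consider the coefficient in $K(\alpha,\alpha')$ of $z^l$ times a fixed monomial in $u$. By \eqref{eq:homog}, it has the form $\nu^{k+k'-3-l}f(\lambda/\nu)$ with $f$ entire.

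Set $\lambda=1$. By \eqref{eq:components} and \eqref{eq:mj}, the sections $\nu^{2-k}\alpha$ and $\nu^{2-k'}\alpha'$ are holomorphic at $\sigma=0$. So is their pairing, which means that $\nu^{1-l}f(1/\nu)$ stays bounded as $\nu\to0$. For $l\ge2$, this forces $f=0$. For $l=1$, it forces $f$ to be constant, and $f(0)=0$ by Proposition~\ref{prop:lambda0}. Hence $K(\alpha,\alpha')$ does not depend on $z$.
\end{proof}

Write $\Phi_u=wP_u-\log w$ for the potential $\Phi'$ at $\sigma=0$. Let $V_u$ be the span of the forms of types (I) and (II) in its Brieskorn lattice. Since $c_{mm'}(0)=0$, this agrees at $u=0$ with the notation of Section~\ref{sec:A}.

\begin{proposition}\label{prop:nu0}
The triple $(\Phi_u,\Omega,V_u)$ is a Landau--Ginzburg datum; denote its classes by $\Lambda^u_{g,n}$. If all $\gamma_{m_k}\le1$, then the class $\Lambda_{g,n}(\phi_{m_1},\dots,\phi_{m_n})$ of $(\Phi,\Omega,V)$ is holomorphic near $\sigma=u=0$. Its value at $\sigma=0$ is $\Lambda^u_{g,n}(\phi_{m_1},\dots,\phi_{m_n})$.
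\end{proposition}

\begin{proof}
Multiply each form of type (III) by $\sigma^{ab(\gamma_{m(j)}-1)}$. By \eqref{eq:components}, all the basis elements of $V$ are now holomorphic at $\sigma=0$. There, the rescaled forms of type (III) equal $(0,X^{i_j}Y^jW\Omega'')$. They form a basis of $\cH''$; call their span $V''$. The forms of types (I) and (II) project to a basis of $\cH'$. Hence $V$ extends holomorphically to $\sigma=0$, and it remains a splitting by continuity.

At $\sigma=0$, the pairing is non-degenerate on $V''$. The orthogonal complement of $V''$ in $V$ is orthogonal to all of $\cH''$, so it lies in $\cH'$. It must then equal the projection of $V$ to $\cH'$, which is $V_u$. Thus $V=V_u\oplus V''$ at $\sigma=0$, and both summands are splittings.

Extend $V_u$ and $V''$ to splittings of $\cH'$ and $\cH''$ for small $\sigma$. By Lemma~\ref{lem:rules}(iii) and (iv), $\Lambda_{g,n}$ is a sum over stable graphs in which each vertex carries a class of either $\Phi'$ or $\Phi''$. The legs are holomorphic in $\sigma$. The edges are holomorphic and vanish at $\sigma=0$. By \eqref{eq:components}, the vacuum of $\Phi''$ is $\sigma^{-a-b}\Omega''$. By Lemma~\ref{lem:rules}(ii) and Proposition~\ref{prop:extension}, a vertex $v$ carrying $\Phi''$ is therefore $\sigma^{(a+b)(2g_v-2+n_v)}$ times a holomorphic class. The exponent is positive by stability. So the sum is holomorphic, and only the graph with no edges and one vertex carrying $\Phi'$ survives at $\sigma=0$.
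\end{proof}

\subsection{Comparison of the two ends}

\begin{theorem}\label{thm:compare}
Let $n\ge0$ and $2g-2+n>0$, and suppose that all $\gamma_{m_k}\le1$. On the curve $P_u=0$ we have
\[
\langle\omega_{g,n};\eta_{m_1},\dots,\eta_{m_n}\rangle=(-1)^{g-1}\int_{\Mbar_{g,n}}\Lambda^u_{g,n}(\phi_{m_1},\dots,\phi_{m_n}).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:splitting}, $(\Phi,\Omega,V)$ is a holomorphic family of data. By Proposition~\ref{prop:extension}, each Taylor coefficient in $u$ of $\int\Lambda_{g,n}(\phi_{m_1},\dots,\phi_{m_n})$ is holomorphic in $(\lambda,\nu)\in\C\times\C^*$.

We claim that it is homogeneous of degree zero. Add the complex cohomological degree to the degree in $(\lambda,\nu)$. By \eqref{eq:homog}, a vertex of \eqref{eq:graph} then has degree $\frac32(2g_v-2+n_v)$, and a leg has degree $-\frac12$. An edge has degree $-1$, which is compensated by the pushforward. The total is $3g-3+n$, and the claim follows.

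Each coefficient is thus an entire function of $\lambda/\nu$. By Proposition~\ref{prop:nu0}, it has a finite limit at infinity, so it is constant. Its values at $0$ and at infinity are given by Propositions~\ref{prop:lambda0} and~\ref{prop:nu0}.
\end{proof}

\begin{corollary}\label{cor:fermat}
Theorem~\ref{thm:A} holds.
\end{corollary}

\begin{proof}
Set $u=0$ in Theorem~\ref{thm:compare}, and use Proposition~\ref{prop:A} and \eqref{eq:concave}.
\end{proof}

\section{Mirror symmetry}\label{sec:mirror}

It remains to expand the right-hand side of Theorem~\ref{thm:compare} in $u$. We first show that the flatness of $\cL_u$ on the curve implies flatness in the sense of Section~\ref{sec:LG}.

\subsection{Flatness}

\begin{lemma}\label{lem:flat}
The family $(\Phi_u,\Omega,V_u)$ is flat.
\end{lemma}

\begin{proof}
Put $Q=P_u-P_0$, so that $\sS=e^{-wQ/z}$. It suffices to show that $\sS$ maps the basis of $V_u$ into $V_0[z^{-1}][[u]]$. Indeed, its matrix is the identity at $u=0$, so the connection matrix $\sS^{-1}d\sS$ then contains no positive powers of $z$.

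Multiplying a monomial by a monomial of $Q$ increases $\gamma$ by at most one. So for a form of type (I), $\sS\phi_m$ is a series in the forms $(w/z)^{k-1}\phi_{m'}$ with $\gamma_{m'}\le k$. These lie in $V_0[z^{-1}]$ by Lemma~\ref{lem:reduce}.

For type (II), we must show that $[\sS(z^{-1}\chi_m)]_+=0$. We compare with parallel transport on the curve. For a polynomial $f$ and $k\ge1$, let
\[
\rho^u_k(f)=(k-1)!\,\Res\frac{f\,dx\,dy}{P_u^k}\in H^1(C_u,\C),
\]
with the sign for which $\rho_1^u(x^iy^j)=[\eta_m]$. Then $\rho_2^u(x^iy^j)=[\theta_m]$. Expanding $P_u^{-k}$ under the integral over a tube around a cycle shows that the parallel transport of $\rho^u_k(f)$ to $u=0$ is $\sum_l\frac{(-1)^l}{l!}\rho^0_{k+l}(fQ^l)$. This matches $\sS$ term by term, if we let $\rho_k(x^iy^j)$ correspond to $(w/z)^{k-1}\phi_{(i,j)}$. Under this correspondence, the class \eqref{eq:c} corresponds to $z^{-1}\chi_m$. In their transports, only terms with $\gamma_{(i,j)}<k$ occur.

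Fix such a term, with exponent $m'=(i,j)$, and define $e$ as in Lemma~\ref{lem:reduce}. Then $e>\gamma_{\bar m'}$. The residue classes satisfy
\[
\rho_{k+1}(fP_x)=\rho_k(f_x),\qquad\rho_{k+1}(fP_y)=\rho_k(f_y),\qquad\rho_{k+1}(fP)=k\rho_k(f).
\]
At $u=0$, these relations give
\[
\rho^0_k(x^iy^j)=\varrho_{m'}\,(1-\gamma_{\bar m'})_{e-1}\,[\eta_{\bar m'}].
\]
If $\gamma_{\bar m'}=1$ or $\bar m'\notin\square$, this vanishes. If $\bar m'\in\square$ and $\gamma_{\bar m'}>1$, it is a multiple of $[\theta_{\bar m'}]=(1-\gamma_{\bar m'})[\eta_{\bar m'}]\in\cL_0$. In every case it lies in $H^1(\Sigma_0)\subset H^1(C_0)$, and its projection to $H^{1,0}$ along $\cL_0$ is given by the right-hand side of \eqref{eq:plus}, with $\eta$ in place of $\phi$.

The transport of the class \eqref{eq:c} lies in $\cL_0$, so its projection to $H^{1,0}$ is zero. Since the $[\eta_{m'}]$ with $\gamma_{m'}<1$ are independent, we conclude that $[\sS(z^{-1}\chi_m)]_+=0$.
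\end{proof}

\subsection{The mirror theorem}

\begin{theorem}[Mirror symmetry]\label{thm:mirror}
Let $n\ge0$ and $2g-2+n>0$, and suppose that all $\gamma_{m_k}\le1$. On the curve $P_u=0$ we have, as power series in $u$,
\begin{equation}\label{eq:main}
\langle\omega_{g,n};\eta_{m_1},\dots,\eta_{m_n}\rangle
=(-1)^{g-1}J^{2-2g}\sum_{m'_1,\dots,m'_n}\frac{\partial^n\cF_g}{\partial t_{m'_1}\cdots\partial t_{m'_n}}\bigl(t(u)\bigr)\prod_{k=1}^n\frac{\partial t_{m'_k}}{\partial u_{m_k}} .
\end{equation}
In particular, Theorem~\ref{thm:B} holds.
\end{theorem}

\begin{proof}
The family $(\Phi_u,\Omega,V_u)$ is flat by Lemma~\ref{lem:flat}. It is generically Morse, because $P_u$ contains arbitrary linear terms. So Proposition~\ref{prop:flat} applies to the right-hand side of Theorem~\ref{thm:compare}.

We compute $T$. With $|d|=\sum_md_m$, we have
\[
z\,\sS\Omega=\sum_{d\in\N^\Delta}\ \prod_m\frac{(-u_m)^{d_m}}{d_m!}\ (w/z)^{|d|-1}\phi_{\sum d_mm}.
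\]
If $\bar d=(i,j)$, then $e(d)\ge\frac ia+\frac jb$, by the definition of $\Delta$. So $e(d)\ge0$, and $e(d)=0$ forces $\bar d=(0,0)$. By \eqref{eq:reduce}, the terms with $e(d)=0$ add up to $J\,z\Omega$. The other terms are projected by \eqref{eq:plus}. A non-zero projection has $\bar d\in\square$, and either $\gamma_{\bar d}<1$ or $e(d)=1$. In both cases $\bar d\in\Delta$. Comparing with \eqref{eq:mirror}, we find
\[
T=(1-J)\,z\Omega+J\sum_{m\in\Delta\cap\square}t_m(u)\,\phi_m .
\]

The series $J$ involves only the variables $u_{(i,j)}$ with $\frac ia+\frac jb=1$, so it does not depend on the $u_{m_k}$. Since $\sS\phi_{m_k}=-\partial(z\,\sS\Omega)/\partial u_{m_k}$, it follows that
\[
[\sS\phi_{m_k}]_+=\frac{\partial T}{\partial u_{m_k}}=J\sum_{m}\frac{\partial t_m}{\partial u_{m_k}}\,\phi_m .
\]
By Lemma~\ref{lem:rules}(ii), summing over the insertions of $(1-J)z\Omega$ multiplies a term with $n'$ other insertions by $J^{2-2g-n'}$. Each of these other insertions carries a factor $J$, which leaves $J^{2-2g}$. By Proposition~\ref{prop:A}, the remaining integrals are the numbers $N_g$. This proves \eqref{eq:main}.

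For $n=0$, we obtain the formula of Theorem~\ref{thm:B} as an identity of power series. By Proposition~\ref{prop:lambda0}, all the $F_g$ are holomorphic on one neighborhood of $u=0$. The restriction of $t(u)$ to $\C^{\Delta\cap\square}$ is a local biholomorphism. Hence the $\cF_g$ with $g\ge2$ converge on a common polydisc.
\end{proof}

\begin{remark}
Topological recursion is built from the zeros of $dx$, whereas \eqref{eq:N} and \eqref{eq:mirror} treat $L_1$ and $L_2$ in the same way. For the curves \eqref{eq:P}, Theorem~\ref{thm:B} thus explains the $x$--$y$ symmetry of the free energies discussed in \cite{EO07,EO13}: it is the exchange of the two spin structures.
\end{remark}

\subsection{Examples}

In the following cases, both sides can be evaluated independently.

\begin{example}[The conic]
Let $a=b=2$ and $n=0$. Then $c_W(L_k)=(-1)^{h^0(L_k)}$. For a fixed two-torsion bundle $L_1\otimes L_2^{-1}$, the sum of $c_W(L_1)c_W(L_2)$ over $L_1$ vanishes unless $L_1\cong L_2$. In that case $L=\omega^{-1}$, and $\sR^1\pi_*L$ is the logarithmic tangent bundle of $\Mbar_g$. Theorem~\ref{thm:A} reads
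\[
F_g=(-4)^{g-1}\chi(\mathcal M_g).
\]
By \cite{HZ86}, this is the known free energy of the Gaussian spectral curve.
\end{example}

\begin{example}[Painlev\'e I]
Let $(a,b)=(3,2)$, so that the third class is $\Theta^{6,1}$. In genus one, Chiodo's formula gives
\[
N_1\bigl((0,0)\bigr)=-\frac2{24}\cdot\frac56-\frac14\Bigl(B_2\bigl(\tfrac16\bigr)+B_2\bigl(\tfrac56\bigr)\Bigr)=-\frac1{12}.
\]
On the curve $1+x^3+y^2=0$, each of the three zeros of $dx$ contributes $-\frac1{36}$ to $\langle\omega_{1,1};\eta_{(0,0)}\rangle$, in agreement with Theorem~\ref{thm:A}.

Iwaki \cite{Iwa20} showed that a Fourier series built from the free energies of this family of elliptic curves is a two-parameter formal tau function of the first Painlev\'e equation. Up to the change of normalization of $B$, Theorem~\ref{thm:B} expresses these free energies as integrals over moduli spaces of $6$-spin curves.
\end{example}

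\begin{example}[A Witten class of positive degree]
Let $(a,b)=(6,3)$, $g=0$ and $\bm m=((3,0),(3,0),(3,0),(1,1))$. Only $c_W(L_1)$ has positive degree. The $6$-spin four-point number with labels $(3,3,3,1)$ is $\frac16$, so in our normalization $N_0(\bm m)=-\frac1{18}\cdot\frac16$. On the curve $1+x^6+y^3+uxy=0$, a residue computation gives
\[
\langle\omega_{0,3};\eta_{(3,0)},\eta_{(3,0)},\eta_{(3,0)}\rangle
=\sum_o\Res_o\frac{\eta_{(3,0)}^3}{dx\,dy}=\frac u{108}+O(u^2),
\]
in agreement with \eqref{eq:main}.
\end{example}

\begin{thebibliography}{BBCKS25}

\bibitem[ABDKS25]{ABDKS25} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Degenerate and irregular topological recursion}, Comm. Math. Phys. 406 (2025).

\bibitem[AGV85]{AGV85} V.~I.~Arnold, S.~M.~Gusein-Zade, A.~N.~Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem[ABT08]{ABT08} S.~K.~Ashok, R.~Benichou, J.~Troost, \emph{Non-compact Gepner models, Landau--Ginzburg orbifolds and mirror symmetry}, JHEP 01 (2008), 050.

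\bibitem[BBCKS25]{BBCKS25} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, R.~Kramer, S.~Shadrin, \emph{Taking limits in topological recursion}, J. London Math. Soc. (2025).

\bibitem[BBD26]{BBD26} G.~Borot, V.~Bouchard, S.~S.~Datta, \emph{Partial Airy ideals and coloured blobbed topological recursion}, arXiv:2610.33232.

\bibitem[BCGS25]{BCGS25} V.~Bouchard, N.~K.~Chidambaram, A.~Giacchetto, S.~Shadrin, \emph{Theta classes: generalized topological recursion, integrability and $\mathcal W$-constraints}, arXiv:2505.11291.

\bibitem[BE13]{BE13} V.~Bouchard, B.~Eynard, \emph{Think globally, compute locally}, JHEP 02 (2013), 143.

\bibitem[BKMP09]{BKMP09} V.~Bouchard, A.~Klemm, M.~Mari\~no, S.~Pasquetti, \emph{Remodeling the B-model}, Comm. Math. Phys. 287 (2009).

\bibitem[CCGG24]{CCGG24} S.~Charbonnier, N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto, \emph{Shifted Witten classes and topological recursion}, Trans. Amer. Math. Soc. 377 (2024).

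\bibitem[CGG25]{CGG25} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto, \emph{Relations on $\Mbar_{g,n}$ and the negative $r$-spin Witten conjecture}, Invent. Math. (2025).

\bibitem[CH26]{CH26} N.~K.~Chidambaram, A.~Hock, \emph{Bouchard--Eynard topological recursion: $x$-$y$ duality and integrability}, arXiv:2612.39573.

\bibitem[Chi08a]{Chi08a} A.~Chiodo, \emph{Stable twisted curves and their $r$-spin structures}, Ann. Inst. Fourier 58 (2008).

\bibitem[Chi08b]{Chi08b} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008).

\bibitem[CZ09]{CZ09} A.~Chiodo, D.~Zvonkine, \emph{Twisted $r$-spin potential and Givental's quantization}, Adv. Theor. Math. Phys. 13 (2009).

\bibitem[Dub04]{Dub04} B.~Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser.~2, 212 (2004).

\bibitem[DNOPS19]{DNOPS19} P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov, S.~Shadrin, \emph{Dubrovin's superpotential as a global spectral curve}, J. Inst. Math. Jussieu 18 (2019).

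\bibitem[DOSS14]{DOSS14} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).

\bibitem[Eyn14]{Eyn14} B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. 8 (2014).

\bibitem[EO07]{EO07} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem[EO13]{EO13} B.~Eynard, N.~Orantin, \emph{About the $x$-$y$ symmetry of the $F_g$ algebraic invariants}, arXiv:1311.4993.

\bibitem[EO15]{EO15} B.~Eynard, N.~Orantin, \emph{Computation of open Gromov--Witten invariants for toric Calabi--Yau 3-folds by topological recursion, a proof of the BKMP conjecture}, Comm. Math. Phys. 337 (2015).

\bibitem[FLYZ26]{FLYZ26} B.~Fang, C.-C.~M.~Liu, S.~Yu, Z.~Zong, \emph{All-genus open mirror symmetry for toric Calabi--Yau 3-orbifolds with multiple branes}, arXiv:2609.12955.

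\bibitem[FLZ20]{FLZ20} B.~Fang, C.-C.~M.~Liu, Z.~Zong, \emph{On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, J. Amer. Math. Soc. 33 (2020).

\bibitem[GJ26]{GJ26} D.~Genlik, F.~Janda, \emph{From $3$-spin to negative $r$-spin: limits of cohomological field theories and tautological relations}, arXiv:2609.36509.

\bibitem[GV95]{GV95} D.~Ghoshal, C.~Vafa, \emph{$c=1$ string as the topological theory of the conifold}, Nuclear Phys. B 453 (1995).

\bibitem[Giv01]{Giv01} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem[GKP99]{GKP99} A.~Giveon, D.~Kutasov, O.~Pelc, \emph{Holography for non-critical superstrings}, JHEP 10 (1999), 035.

\bibitem[HZ86]{HZ86} J.~Harer, D.~Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. 85 (1986).

\bibitem[Iwa20]{Iwa20} K.~Iwaki, \emph{2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis}, Comm. Math. Phys. 377 (2020).

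\bibitem[JPPZ17]{JPPZ17} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017).

\bibitem[JKV01]{JKV01} T.~J.~Jarvis, T.~Kimura, A.~Vaintrob, \emph{Moduli spaces of higher spin curves and integrable hierarchies}, Compos. Math. 126 (2001).

\bibitem[LLS13]{LLS13} C.~Li, S.~Li, K.~Saito, \emph{Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem[Mil14]{Mil14} T.~Milanov, \emph{Analyticity of the total ancestor potential in singularity theory}, Adv. Math. 255 (2014).

\bibitem[Nor23]{Nor23} P.~Norbury, \emph{A new cohomology class on the moduli space of curves}, Geom. Topol. 27 (2023).

\bibitem[OV96]{OV96} H.~Ooguri, C.~Vafa, \emph{Two-dimensional black hole and singularities of CY manifolds}, Nuclear Phys. B 463 (1996).

\bibitem[PPZ15]{PPZ15} R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

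\bibitem[PPZ19]{PPZ19} R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Tautological relations via $r$-spin structures}, J. Algebraic Geom. 28 (2019).

\bibitem[Pol04]{Pol04} A.~Polishchuk, \emph{Witten's top Chern class on the moduli space of higher spin curves}, in Frobenius manifolds, Vieweg, 2004.

\bibitem[PV01]{PV01} A.~Polishchuk, A.~Vaintrob, \emph{Algebraic construction of Witten's top Chern class}, Contemp. Math. 276 (2001).

\bibitem[Sai83]{Sai83} K.~Saito, \emph{The higher residue pairings $K_F^{(k)}$ for a family of hypersurface singular points}, Proc. Sympos. Pure Math. 40, Part~2 (1983).

\bibitem[Tel12]{Tel12} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem[Wit92]{Wit92} E.~Witten, \emph{The $N$ matrix model and gauged WZW models}, Nuclear Phys. B 371 (1992).

\end{thebibliography}

\end{document}
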